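# The damped Euler system with nonlocal pressure: critical regularity and general positive-definite kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin and Mucha proved small-data global existence for the damped Euler system with nonlocal pressure, uniformly in the interaction range. Their theorem requires one derivative more than the local theory, and a kernel whose Fourier transform is positive, monotone and doubling. We remove the extra derivative and show that the resulting velocity regularity is sharp. For smoother data we also remove the structural restrictions on the kernel. Gaussian kernels are covered uniformly in the range, with a second-order local limit valid for all times. For a fixed even kernel in $W^{3,1}$, the state of rest is nonlinearly stable, with a linear bound, if and only if the kernel is positive definite.

## 1. Introduction and results

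We study densities $\rho=1+a$ and velocities $u$ on $\mathbb R^d$, $d\ge1$, solving
$$
a_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u+u+\nabla Ka=0. \tag{1}
$$
Here $K$ is the convolution operator with real even symbol $\hat K$. The case $\hat K=1$ is the damped Euler system with pressure $\rho^2/2$. It is the formal limit for the kernels $\hat K_\varepsilon(\xi)=\hat K(\varepsilon\xi)$ when $\hat K(0)=1$.

The friction and the size of the kernel can be normalized. If $(a,u)$ solves the system with friction $\mathfrak f>0$, then $(a,c^{-1}u)(t/\mathfrak f,cx/\mathfrak f)$ solves (1) with symbol $c^{-2}\hat K(\mathfrak f\xi/c)$.

We identify symbols with their multipliers and write
$$
m=|\xi|^2\hat K,\qquad \mu=\sqrt{1+m},\qquad w=u+\nabla Ka,\qquad \mathcal B=\dot B^{d/2}_{2,1}.
$$

### 1.1. Previous results

The best global result I know for (1) with mollifying kernels is that of Danchin and Mucha [DM, Theorem 3.1]. They take $d\ge2$ and $K=L^2$, where $\hat L$ is nonincreasing and doubling, $0<\hat L\le1$, $|\xi||\nabla\hat L|\lesssim\hat L$, and $L$ satisfies three weighted $L^1$ bounds. They prove global well-posedness, uniformly in $\varepsilon$, when $u_0\in\mathcal B$ and
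$$
\|(a_0,\nabla a_0,\nabla^2La_0,\nabla u_0,\nabla^2u_0)\|_{\mathcal B}\ \text{ is small}. \tag{2}
$$
They point out that their method needs control of $\nabla^2u$ in $L^\infty$, and that their hypotheses exclude Gaussians and sharp spectral cut-offs.

Related results are the following.

- For $\hat K=1$, Crin-Barat and Danchin [CD1, CD2] need only $\dot B^{d/2+1}_{2,1}$ at high frequencies.
- For Riesz kernels $\hat K=|\xi|^{\gamma-2}$, $0<\gamma<2$, Chi, Shou and Xu [CSX], improving on Choi and Jung [CJ], need $(a_0,u_0)\in\dot B^{d/2+1}_{2,1}\times\dot B^{d/2+2-\gamma/2}_{2,1}$ at high frequencies.
- Rates for the limit $\varepsilon\to0$ are studied in [GSW], where the result for (1) on $\mathbb R^d$ assumes a Bessel kernel.
- For the associated first-order gradient flow, perturbative regularity theories with inverse fractional Laplacian kernels appear in [CCCF, LR].

### 1.2. Critical regularity

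**Hypothesis (A).** The symbol $\hat K$ is positive and locally Lipschitz away from $0$, and for some $C_0\ge2$ and $\gamma\in(0,2]$,
$$
|\xi||\nabla\hat K|\le C_0\hat K,\qquad \hat K(\xi)\le C_0\hat K(\eta)\ \text{ if }|\eta|\le|\xi|,\qquad \hat K\le\max(1,|\xi|^{\gamma-2}).
$$

This covers the kernels of [DM], the Riesz kernels above, and $\hat K=1$. Multipliers act on Besov spaces block by block. Set
$$
X^\sigma=\|(\mu a,\nabla u)\|_{\dot B^\sigma_{2,1}},\qquad Y^\sigma=\|(m\mu^{-1}a,\nabla u)\|_{\dot B^\sigma_{2,1}}.
$$

**Theorem 1.** *Assume (A). There are $\delta_0,C>0$, depending only on $d$ and $C_0$, with the following property. Suppose that $a_0,\mu a_0,\nabla Ka_0,u_0,\nabla u_0\in\mathcal B$ and*
$$
X^{d/2}(0)\approx\|(a_0,\nabla K^{1/2}a_0,\nabla u_0)\|_{\mathcal B}\le\delta_0 .
$$
*Then (1) has a unique global solution with $a,\mu a,\nabla Ka,u,\nabla u\in C(\mathbb R_+;\mathcal B)$. For $d/2\le\sigma\le d/2+1$,*
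$$
\sup_{t\ge0}X^\sigma+\int_0^\infty Y^\sigma\,dt\le CX^\sigma(0) \tag{3}
$$
*whenever the right side is finite. If $\hat K\le1$, then also*
$$
\|(u,w)\|_{L^\infty\mathcal B}+\|w\|_{L^1\mathcal B}+\|u\|_{L^2\mathcal B}\le C\big(X^{d/2}(0)+\|u_0\|_{\mathcal B}\big). \tag{4}
$$

For $\hat K\le 1$, the condition on $\nabla Ka_0$ is automatic, and the quantity (2) is equivalent to $X^{d/2}(0)+X^{d/2+1}(0)$. So Theorem 1 contains the theorem of [DM], including its two estimates, and $X^{d/2+1}(0)$ need no longer be small or even finite. In the $L^2$ framework it also lowers the regularity required in [CSX] by $1-\gamma/2$ derivatives.

The velocity regularity is sharp, even in the summation index.

**Proposition 2.** *Let $\hat K\ge0$, $(1+|\xi|^2)\hat K\in L^\infty$ and $|\xi|^4\hat K\in L^1$, as for Bessel kernels of high order. For every $r>1$ there are Schwartz data, with $a_0=0$ and $u_0$ arbitrarily small in $B^{d/2+1}_{2,r}$, whose smooth solution blows up before time $1$.*

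### 1.3. General kernels

Write $\langle\xi\rangle=3+|\xi|$ and $\ell(\xi)=\log\langle\xi\rangle\ge1$.

**Hypothesis (B).** The symbol $\hat K$ is measurable, $0\le\hat K\le1$, and there is an even measurable $p\ge0$ such that
$$
|m-p|\le\tfrac12\sqrt m,\qquad \Big|\log\frac{1+p(\xi)}{1+p(\eta)}\Big|\le C_0\frac{\ell(\eta)}{\langle\eta\rangle}\quad\text{for }|\xi-\eta|\le1.
$$
Hypothesis (B₀) is the same with $\ell(\eta)$ replaced by $1$.

Here are three classes of examples with $0\le\hat K\le1$.

**(a)** *Positive symbols with $|\xi||\nabla\hat K|\le C_1\hat K\log(e/\hat K)$ satisfy (B).* Take $p=m$. Since $\log(1/\hat K)=2\log|\xi|+\log(1/m)$ and $m\log(1/m)\le1$, we have $|\xi||\nabla m|\lesssim(1+m)\ell$. This gives (B) for $|\eta|\ge2$, and the case $|\eta|\le2$ is trivial. The condition is dilation invariant, so $C_0$ is **independent of $\varepsilon$**. It covers the kernels of [DM] and all symbols $e^{-|\varepsilon\xi|^q}$, $q>0$, including Gaussians.

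**(b)** *Measurable symbols with $\hat K\le C_1\langle\xi\rangle^{-3}$ satisfy (B₀).* Take $p=m\le C_1\langle\xi\rangle^{-1}$. Zeros, oscillations and jumps are allowed, so sharp spectral cut-offs are covered.

**(c)** *Measurable symbols with $m\le1/4$ satisfy (B₀).* Take $p=0$.

Define
$$
\mathcal N_s=\|\mu|D|^{-1}a\|_{H^s}+\|u\|_{H^s}\approx\|a\|_{\dot H^{-1}\cap H^{s-1}}+\|K^{1/2}a\|_{H^s}+\|u\|_{H^s}.
$$

**Theorem 3.** *Let $s>d+5$. Assume either (B) and $s_0>s$, or (B₀) and $s_0=s$. There are $\delta_0,C>0$, depending only on $d,s,s_0,C_0$, with the following property. If $\delta:=\mathcal N_{s_0}(0)\le\delta_0$, then (1) has a global solution, unique among those with $\mathcal N_s$ locally bounded in time. It satisfies*
$$
\sup_{t\ge0}\mathcal N_s+\|(K^{1/2}a,u)\|_{L^2(\mathbb R_+;H^s)}+\|u\|_{L^1(\mathbb R_+;W^{2,\infty})}\le C\delta,
$$
$$
(1+t)^{1/2}\|K^{1/2}a(t)\|_{L^2}+(1+t)\|u(t)\|_{L^2}\le C\delta .
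$$

**Corollary 4.** *Let $K$ be convolution with a real even function in $W^{3,1}(\mathbb R^d)$, and let $s>d+5$. Then $\hat K\ge0$ if and only if there are $\delta_0,C>0$ such that all data with $\delta=\|(|D|^{-1}a_0,u_0)\|_{H^s}\le\delta_0$ generate a global solution with $\sup_t\|(|D|^{-1}a,u)\|_{H^s}\le C\delta$.*

**Corollary 5.** *Let $\hat K$ be as in (a), with $1-\hat K\le C_1|\xi|^2$; for instance, a Gaussian. Let $s_0>d+5$, and let $\delta=\|a_0\|_{\dot H^{-1}}+\|(a_0,u_0)\|_{H^{s_0}}$ be small, independently of $\varepsilon\in(0,1]$. Then the solutions $(a^\varepsilon,u^\varepsilon)$ for $K_\varepsilon$ and $(a,u)$ for $\hat K=1$ are global, and*
$$
\sup_{t\ge0}\|(a^\varepsilon-a,u^\varepsilon-u)(t)\|_{L^2}\le C\delta\varepsilon^2 .
$$

Theorem 3 pays for its generality with more derivatives and with the condition $a_0\in\dot H^{-1}$. I do not claim that $d+5$ is optimal, nor uniformity as $\varepsilon\to0$ in class (b). The $L^p$ low-frequency settings of [CD2, CSX] are not treated here.

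### 1.4. Method

Each theorem rests on a new correction of the energy.

In Theorem 1 the weight $\mu$ need not be monotone. Interactions of two high frequencies that produce a lower one therefore cannot be treated as a source. We absorb them into the velocity unknown.

In Theorem 3 the dissipation may degenerate arbitrarily, and one commutator of order $-1$ is not controlled by it. We cancel this commutator exactly by solving an operator Lyapunov equation. That step uses no regularity of $m$.

Several ideas are borrowed. Energies with a cross term and the damped mode $w$ come from [BZ, CD1, DM]. The corrections are in the spirit of normal forms and modified energies [S, HITW]. A Sobolev index decreasing in time goes back to [BC, CL], and the end of §4.6 is Yudovich's uniqueness argument.

## 2. Three tools

Write $\|\cdot\|$ for the $L^2$ norm, $(\cdot,\cdot)$ for the real part of the $L^2$ product, and $D_t=\partial_t+u\cdot\nabla$. Normalize the Fourier transform of functions so that $\widehat{fg}=\hat f*\hat g$.

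**Local existence.** Suppose $(1+|\xi|^2)\hat K$ is bounded. Then $(a,u,\nabla u)$ solves a transport system whose sources lose no derivatives. Hence $H^\infty$ data give a maximal solution in $C^1([0,T^*);H^\infty)$, and $T^*<\infty$ forces
$$
\int_0^{T^*}(\|a\|_\infty+\|\nabla u\|_\infty)\,dt=\infty.
$$
This is standard; see [DM, §5.1, Steps 1–3], which use only that $\nabla K:H^r\to H^{r+1}$.

**Transport.** For real $b,v$ and a real even symbol $p$, symmetrizing Plancherel's formula gives
$$
|(pb,v\cdot\nabla b)|\lesssim\iint|p(\xi)\eta-p(\eta)\xi|\,|\hat v(\xi-\eta)|\,|\hat b(\xi)|\,|\hat b(\eta)|\,d\xi\,d\eta. \tag{5}
$$

**An energy identity.** Let $p\ge0$ be an even symbol and $r$ a function with $|r-1|\le1/4$. Suppose that
$$
D_tb=rn+f,\qquad D_tn+n+mb=g.
$$
Then
$$
E=(pb,b)+\int\Big(rn^2+nb+\frac{b^2}{2r}\Big)dx\approx\|\sqrt{1+p}\,b\|^2+\|n\|^2 .
$$
Differentiating, and using $\frac d{dt}\int\phi=\int(D_t\phi+\phi\operatorname{div}u)$, we obtain
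$$
\begin{aligned}
E'+\int rn^2+(mb,b)={}&2(rn,(p-m)b)-2(pb,u\cdot\nabla b)\\
&+(f,2pb+n+b/r)+(g,2rn+b)\\
&+O\big((\|D_tr\|_\infty+\|\nabla u\|_\infty)E\big).
\end{aligned} \tag{6}
$$

## 3. Proof of Theorem 1

### 3.1. Notation

Let $f_j=\Delta_jf$ be homogeneous Littlewood–Paley blocks, with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. We use Bernstein's inequalities, the bound $\|f\|_\infty\le\|\hat f\|_{L^1}\lesssim\|f\|_{\mathcal B}$, and the product law $\mathcal B\cdot\dot B^\sigma_{2,1}\subset\dot B^\sigma_{2,1}$ for $-d/2<\sigma\le d/2$ [BCD, Chapter 2].

For a given $j$, put
$$
f^<=\sum_{l<j-3}f_l,\qquad f^\sim=\sum_{|l-j|\le3}f_l,\qquad f^>=\sum_{l>j+3}f_l,\qquad \tilde f_j=\sum_{|l-j|\le2}f_l .
$$
Inspection of supports gives
$$
\Delta_j(f^<g)=\Delta_j(f^<\tilde g_j),\qquad \Delta_j(f^>g)=\sum_{l>j+3}\Delta_j(f_l\tilde g_l).
$$

Let $m_j=m(2^je_1)$ and $\mu_j=\mu(2^je_1)$. By (A),
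$$
m(\xi)\approx m_j\ \text{ for }|\xi|\approx2^j,\qquad 2^{-j}\mu_j\lesssim2^{-l}\mu_l\ \text{ for }l\le j. \tag{7}
$$
For $p=m$ or $p=\hat K$, (A) also gives $|p(\xi)\eta-p(\eta)\xi|\lesssim p(2^je_1)|\xi-\eta|$ on the $j$-th annulus. Hence, by (5),
$$
|(pf_j,v\cdot\nabla f_j)|\lesssim\|\nabla v\|_{\mathcal B}\,(pf_j,f_j). \tag{8}
$$

Put
$$
x_j=\mu_j\|a_j\|+2^j\|u_j\|,\qquad y_j=\frac{m_j}{\mu_j}\|a_j\|+2^j\|u_j\|\le x_j.
$$
Up to equivalence, $X^\sigma=\sum2^{j\sigma}x_j$ and $Y^\sigma=\sum2^{j\sigma}y_j$. We write $X,Y$ when $\sigma=d/2$. Thus $\|\nabla u\|_\infty\lesssim Y\le X$.

For a nonnegative sequence, let $z_j^*=\sum_{l\ge j-5}z_l$. This is nonincreasing in $j$, and $\sum2^{j\sigma}z_j^*\lesssim\sum2^{j\sigma}z_j$ for $\sigma>0$.

Let $\psi_j=\psi(2^{-j}D)$ with $\psi\in\mathcal S$. For $1\le q\le\infty$,
$$
\|[\psi_j,f]g\|_{L^q}\lesssim2^{-j}\|\nabla f\|_\infty\|g\|_{L^q},\qquad \|[\psi_j,v\cdot\nabla]g\|_{L^q}\lesssim\|\nabla v\|_\infty\|g\|_{L^q}. \tag{9}
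$$
The first bound is the mean value theorem. The second follows from the first, since $[\psi_j,v\cdot\nabla]g=[\psi_j\partial_i,v^i]g-\psi_j(g\operatorname{div}v)$.

If $\psi$ is supported in $\frac12\le|\xi|\le2$, then
$$
\|[\psi_j,u\cdot\nabla]u\|\lesssim2^{-j}Xy_j^*. \tag{10}
$$
Indeed, the part $u^<$ of the transport field contributes $[\psi_j,u^<\cdot\nabla]\tilde u_j$, to which (9) applies. The rest is at most $C\|u-u^<\|\,\|\nabla u\|_\infty$.

### 3.2. The a priori estimate

Consider a smooth solution with $X$ small on $[0,T]$. Then $\rho_j:=1+a^<$ satisfies $|\rho_j-1|\le1/4$. We have
$$
\|a_l\|_\infty\lesssim\frac X{\mu_l},\qquad \|D_ta_l\|_\infty+\|D_t\rho_j\|_\infty\lesssim Y,\qquad \|D_t\tilde u_l\|\lesssim2^{-l}\mu_ly_l^*. \tag{11}
$$
The first bound is Bernstein's inequality. The second follows from (9) and
$$
D_t\psi_ja=-\psi_j\operatorname{div}u-[\psi_j\partial_i,u^i]a.
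$$
The third follows from (10) and $D_tu_l=-u_l-\nabla Ka_l-[\Delta_l,u\cdot\nabla]u$.

The high-high interaction is
$$
R_j=\Delta_j(a^>u)=\sum_{l>j+3}\Delta_j(a_l\tilde u_l).
$$
Apply Leibniz' rule and (11). The factors $\mu_l$ cancel, and we get
$$
\|a_l\tilde u_l\|+\|D_t(a_l\tilde u_l)\|\lesssim2^{-l}Xy_l^*.
$$
Commuting $D_t$ with $\Delta_j\operatorname{div}$ by (9) and summing over $l$ gives
$$
2^j\|R_j\|+\|D_t\operatorname{div}R_j\|\lesssim Xy_j^*. \tag{12}
$$

We now introduce the corrected unknown
$$
n_j=-\operatorname{div}u_j-\rho_j^{-1}\operatorname{div}R_j .
$$
The localized mass equation reads exactly
$$
D_ta_j=\rho_jn_j+F_j,\qquad F_j=-[\Delta_j\operatorname{div},a^<]\tilde u_j-[\Delta_j\partial_i,u^i]a^\sim .
$$
By (7),
$$
2^{-j}\mu_j\|\nabla a^<\|_\infty\lesssim\sum_{l<j}\mu_l\|a_l\|_\infty\lesssim X. \tag{13}
$$
So (9) gives $\mu_j\|F_j\|\lesssim e_j$, where $e_j:=Xy_j^*+Yx_j^*$.

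Let $\omega_j=\nabla u_j-(\nabla u_j)^T$. The velocity equation and (10)–(12) give
$$
\|D_tn_j+n_j+ma_j\|+\|D_t\omega_j+\omega_j\|\lesssim e_j. \tag{14}
$$

Apply (6) with $(b,n,r,p)=(a_j,n_j,\rho_j,m)$ and call the energy $E_j$. Then $\sqrt{E_j}\approx\mu_j\|a_j\|+\|n_j\|\lesssim x_j^*$. Using (8), we find
$$
E_j'+c\,m_j\mu_j^{-2}E_j\lesssim e_j\sqrt{E_j}.
$$
Consequently,
$$
\sup_{[0,T]}\sqrt{E_j}+\frac{m_j}{\mu_j^2}\int_0^T\sqrt{E_j}\,dt\lesssim I_j:=x_j^*(0)+\int_0^Te_j\,dt .
$$
This bounds $\int m_j\mu_j^{-1}\|a_j\|$. It also bounds $\int\|n_j\|$ when $m_j\ge1$. When $m_j<1$, (14) gives
$$
\tfrac d{dt}\|n_j\|+\|n_j\|\lesssim m_j\|a_j\|+e_j,
$$
so again $\int\|n_j\|\lesssim I_j$. In the same way, $\sup\|\omega_j\|+\int\|\omega_j\|\lesssim I_j$. Finally, by (12),
$$
2^j\|u_j\|\lesssim\|n_j\|+\|\omega_j\|+Xy_j^*.
$$

Set $\mathcal Z^\sigma(T)=\sum_j2^{j\sigma}\big(\sup_{[0,T]}x_j+\int_0^Ty_j\big)$. Summing over $j$ yields
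$$
\mathcal Z^\sigma\le CX^\sigma(0)+C\mathcal Z^{d/2}\mathcal Z^\sigma,\qquad d/2\le\sigma\le d/2+1.
$$
If $\delta_0$ is small, a continuity argument for $\sigma=d/2$ keeps $\mathcal Z^{d/2}$ small. Absorbing the last term then gives
$$
\mathcal Z^\sigma(T)\le 2CX^\sigma(0) \tag{15}
$$
throughout the lifespan. This implies (3).

### 3.3. Low frequencies

Suppose first that $\hat K\le1$. Then $\|\nabla Ka_j\|\lesssim\sqrt{m_j}\|a_j\|\le\sqrt{x_jy_j}$, so $\|\nabla Ka\|_{\mathcal B}\lesssim\sqrt{XY}$.

For $j\ge0$ we have $\|w_j\|\lesssim2^{-j}\mu_jy_j\lesssim y_j$. For $j<0$ we use
$$
w_t+w=-u\cdot\nabla u-\nabla K\operatorname{div}(\rho u).
$$
Since $m_j\le2^j$ and $\mu_j\approx1$, the $j$-th block of the last term is at most
$$
Cm_j\big(\|\tilde u_j\|+\|a^\sim\|\|u\|_\infty+\|R_j\|\big)\lesssim(1+\|u\|_{\mathcal B})y_j^*.
$$
Put $W=\sum_{j<0}2^{jd/2}\|w_j\|$. Then $\|u\|_{\mathcal B}\lesssim W+X$, and
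$$
W(t)+\int_0^tW\lesssim W(0)+\int_0^t(1+W)Y .
$$
Gronwall's lemma and $u=w-\nabla Ka$ give (4).

In the general case we need only local bounds. The blocks $j\ge0$ contribute $O(X)$ to $\|(u,\nabla Ka)\|_{\mathcal B}$. For $j<0$,
$$
\|\partial_t(a_j,\nabla Ka_j)\|\lesssim(2^j+2^{\gamma j})\|\Delta_j(\rho u)\|,\qquad \partial_tu_j+u_j=-\nabla Ka_j-\Delta_j(u\cdot\nabla u).
$$
As $\|(\rho u,u\cdot\nabla u)\|_{\mathcal B}\lesssim\|u\|_{\mathcal B}$, the norm $\|(u,\nabla Ka)\|_{\mathcal B}$ grows at most exponentially. The product law then bounds $u\cdot\nabla u$ in $\dot B^{(d-1)/2}_{2,1}$ on $[0,T]$. The same equations now show that
$$
\sum_{j\le-J}2^{jd/2}\sup_{[0,T]}\|(a_j,u_j,\nabla Ka_j)\|\le C_T\big(\tau_J+2^{-J\min(\gamma,1/2)}\big). \tag{16}
$$
Here $\tau_J$ is the same sum at $t=0$, and $C_T$ may depend on the norms of the data.

### 3.4. Existence

Replace $\hat K$ by $\hat K^n=\min(\hat K,n,n|\xi|^{-2})$, which satisfies (A) with the same constants. Truncate the data to $1/n\le|\xi|\le n$. By local existence and (15), the corresponding solutions $(a^n,u^n)$ are global and satisfy the above bounds uniformly in $n$.

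Each block is bounded in $\mathrm{Lip}([0,T];L^2)$. Along a subsequence, all blocks converge locally uniformly, and weakly in $L^2$ at each time. Let $(a,u)$ be the sum of the limits.

By (15) and (16), $u^n\to u$ locally uniformly, while $a^n$, $\nabla u^n$ and $\nabla K^na^n$ converge weakly-* in $L^\infty$ to $a$, $\nabla u$ and $\nabla Ka$. Thus $(a,u)$ solves (1). Fatou's lemma preserves (4), (15) and (16). By the last two bounds, the dyadic series converge in norm locally uniformly in time. This gives time continuity.

### 3.5. Uniqueness

Let $(a',u')$ be another solution in the stated class, and denote its quantities by primes. By continuity, it suffices to prove equality on a short interval starting at a time, say $0$, where the solutions agree. On such an interval $X+X'\lesssim\delta_0$. The blocks are $C^1$ in time with values in $L^2$, and (11) holds for both solutions.

Put $\alpha=a'-a$, $\beta=u'-u$, and
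$$
z_j=2^{-j}\mu_j\|\alpha_j\|+\|\beta_j\|,\qquad Z=\sum_j2^{jd/2}z_j .
$$
The function $Z$ is bounded: for $j\ge0$ use $z_j\le x_j+x_j'$, and for $j<0$ use $\beta\in C(\mathcal B)$ and $\alpha=-\operatorname{div}\int_0^t(\rho'u'-\rho u)$. Moreover,
$$
\|\beta\|_\infty+\sum_l2^{-l}\mu_l\|\alpha_l\|_\infty\lesssim Z. \tag{17}
$$
Call a sequence $c_j\ge0$ *admissible* if $\sum2^{jd/2}c_j\lesssim Z$. The sequences $z_j$, $Zx_j$, $Zx_j'$ are admissible, and the operation $*$ preserves admissibility.

**The velocity difference.** We have
$$
D_t\beta_j+\nabla K\alpha_j=g_j:=-\beta_j-\Delta_j(\beta\cdot\nabla u')-[\Delta_j,u\cdot\nabla]\beta .
$$
The commutator equals $[\Delta_j,u\cdot\nabla](\beta-\beta^<)+\Delta_j(\tilde u_j\cdot\nabla\beta^<)$, so its norm is $O(z_j^*+Zx_j^*)$. Since $\mathcal B$ is an algebra, $\|g_j\|$ is admissible.

**The correction.** Write $R_j'-R_j=\sum_{l>j+3}\Delta_jb_l$, where $b_l=a_l\tilde\beta_l+\alpha_l\tilde u_l'$. Then
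$$
\|b_l\|\lesssim Xz_l^*+Zx_l'^*. \tag{18}
$$
To estimate $D_tb_l$, note that
$$
D_t\alpha_l=-\Delta_l\operatorname{div}(\rho'\beta)-[\Delta_l\partial_i,u^i]\alpha.
$$
In the commutator, treat the blocks $\alpha_k$ with $k\le l+3$ by (9). The others contribute at most $C2^l\sum_k\|\alpha_k\|_\infty\|\tilde u_k\|_\infty$ in $L^\infty$. Thus (17) gives $\|D_t\alpha_l\|_\infty\lesssim2^lZ$.

Using (11), (17), $\|\alpha_l\|_\infty\lesssim1$ and $D_t=D_t'-\beta\cdot\nabla$, we bound the four terms of $D_tb_l$:
$$
\|(D_ta_l)\tilde\beta_l\|\lesssim z_l^*,\qquad \|a_lD_t\tilde\beta_l\|\lesssim z_l^*+\sum_{|k-l|\le2}\|g_k\|,
$$
$$
\|(D_t\alpha_l)\tilde u_l'\|+\|\alpha_lD_t\tilde u_l'\|\lesssim Zx_l'^*.
$$
By (9), $\|D_t(R_j'-R_j)\|$ is therefore admissible. Set
$$
v_j=\beta_j+\rho_j^{-1}(R_j'-R_j).
$$
Then $\|D_tv_j+\nabla K\alpha_j\|$ is admissible.

**The density difference.** From $\alpha_t+\operatorname{div}(\rho\beta+\alpha u')=0$ we get
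$$
\partial_t\alpha_j+u'\cdot\nabla\alpha_j+\operatorname{div}(\rho_jv_j)=-f_j,
$$
$$
f_j=\operatorname{div}[\Delta_j,a^<]\tilde\beta_j+\Delta_j\operatorname{div}(a^\sim\beta+\alpha^<\tilde u_j')+[\Delta_j\partial_i,u'^i]\alpha^\sim .
$$
By (7), (9), (13) and (17),
$$
2^{-j}\mu_j\|f_j\|\lesssim z_j^*+Z(x_j^*+x_j'^*),
$$
which is admissible.

**Conclusion.** Let
$$
\mathcal E_j=\int\rho_j|v_j|^2+(K\alpha_j,\alpha_j)+4^{-j}\|\alpha_j\|^2 .
$$
In its time derivative, the two terms $\pm2(\rho_jv_j,\nabla K\alpha_j)$ cancel. With (8), we obtain $\frac d{dt}\mathcal E_j\lesssim\mathcal E_j+c_j\sqrt{\mathcal E_j}$ for an admissible $c_j$. By (18) and the smallness of $X+X'$, we have $\sum2^{jd/2}\sqrt{\mathcal E_j}\approx Z$. Hence $Z(t)\lesssim\int_0^tZ$, and $Z=0$. ∎

## 4. Proof of Theorem 3

### 4.1. Preliminaries

Fix $\kappa\in(2,3)$ with $s-1>2\kappa+d$. Let
$$
|f|_r=\int\langle\xi\rangle^r|\hat f|\,d\xi,\qquad r\ge0.
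$$
These are algebra norms, and $|f|_r\lesssim\|f\|_{H^{r'}}$ for $r'>r+d/2$. We write $\zeta=\xi-\eta$ throughout. We repeatedly use Young's inequality: an operator whose Fourier kernel is dominated by $k(\zeta)$ has $L^2$ norm at most $\|k\|_{L^1}$. Note that $1+p\approx\mu^2$ and $\mu\le\langle\xi\rangle$.

**Lemma 6.** *Under (B),*
$$
\mu(\xi)\lesssim\langle\zeta\rangle^{\kappa-1}\mu(\eta),\qquad |(pb,v\cdot\nabla b)|\lesssim|v|_\kappa\|\ell^{1/2}\mu b\|^2 .
$$
*Under (B₀), the factor $\ell^{1/2}$ can be omitted.*

*Proof.* By (5), the second claim follows from
$$
|p(\xi)\eta-p(\eta)\xi|\lesssim\langle\zeta\rangle^\kappa(\ell^{1/2}\mu)(\xi)\,(\ell^{1/2}\mu)(\eta).
$$

Suppose first that $\langle\zeta\rangle\ell(\eta)\le\langle\eta\rangle/2$. Join $\eta$ to $\xi$ along a segment by at most $\langle\zeta\rangle$ steps of length at most one. Then
$$
\Big|\log\frac{1+p(\xi)}{1+p(\eta)}\Big|\lesssim\frac{\langle\zeta\rangle\ell(\eta)}{\langle\eta\rangle}\lesssim1.
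$$
Thus $\mu(\xi)\approx\mu(\eta)$, $\ell(\xi)\approx\ell(\eta)$, and $|p(\xi)-p(\eta)||\eta|\lesssim\langle\zeta\rangle\ell(\eta)\mu(\eta)^2$. Under (B₀) the last bound holds without $\ell$. Both claims follow in this case.

Otherwise $\langle\xi\rangle+\langle\eta\rangle\lesssim\langle\zeta\rangle^{\kappa/2}$, because $\kappa>2$. Then $\mu(\xi)\lesssim\langle\zeta\rangle^{\kappa-1}$ and
$$
p(\xi)|\eta|+p(\eta)|\xi|\lesssim\langle\zeta\rangle^\kappa(\mu(\xi)+\mu(\eta)).
$$
Since $\mu,\ell\ge1$, both claims follow again. ∎

In §§4.2–4.5 we assume that $m$ is bounded, although no constant depends on its bound. We consider a smooth solution on $[0,T]$ satisfying
$$
\sup_{[0,T]}\mathcal N_s+\int_0^T\Omega\,dt\le\delta_1,\qquad \Omega:=|u|_\kappa+|w|_\kappa, \tag{19}
$$
with $\delta_1$ small. Then
$$
|a|_\kappa+|\rho^{-1}-1|_\kappa+|u|_\kappa\lesssim\delta_1,\qquad |a_t|_1\lesssim\Omega.
$$
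We shall bound the left side of (19) by $C\delta$.

### 4.2. The equations at top order

Set
$$
\sigma(t)=s_0-\lambda\int_0^t\Omega,\qquad \Lambda=\langle D\rangle^{\sigma(t)}.
$$
Under (B₀), take $\lambda=0$. Under (B), $\lambda$ is a large constant fixed in §4.4, and $\delta_1$ is then chosen with $\lambda\delta_1\le\min(1,s_0-s)$. In both cases $s\le\sigma\le s_0$. Implicit constants do not depend on $\lambda$ or $\delta_1$.

Let $\mathcal R=-|D|^{-1}\operatorname{div}$ and $\mathbb P=I-\mathcal R^*\mathcal R$. Define
$$
H=\Lambda|D|^{-1}a,\qquad U=\Lambda u,\qquad N=\mathcal RU,\qquad P=\mathbb PU,\qquad \mathcal X=\|\mu H\|+\|U\|.
$$

The symbols $\Gamma=\Lambda\mathcal R$ and $\Gamma=\Lambda\mathbb P$ satisfy $|\Gamma|\lesssim\Lambda$ and
$$
|\Gamma(\xi)-\Gamma(\eta)|\lesssim\Lambda(\eta)\frac{|\zeta|}{|\eta|}\qquad\text{if }|\zeta|\le|\eta|/2. \tag{20}
$$
Hence $|\Gamma(\xi)-\Gamma(\eta)||\eta|\lesssim|\zeta|\Lambda(\eta)+|\eta|\Lambda(\zeta)$ for all $\xi,\eta$. It follows that $\|[\Gamma,u\cdot\nabla]u\|\lesssim\Omega\|U\|$, and so
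$$
D_tN+N+mH=-\lambda\Omega\ell N+G,\qquad D_tP+P=-\lambda\Omega\ell P+\tilde G, \tag{21}
$$
with $\|G\|+\|\tilde G\|\lesssim\Omega\mathcal X$. Writing $\mathcal X_*=\sup_{[0,T]}\mathcal X$, we deduce
$$
\sup_{[0,T]}\|P\|+\int_0^T\|P\|\,dt\lesssim\delta+\delta_1\mathcal X_*. \tag{22}
$$

For the density, take $\Gamma=\Lambda\mathcal R$. Then $H_t=-\lambda\Omega\ell H+N+\Gamma(au)$. Let $\chi$ be the indicator of $\{|\zeta|\le|\eta|/2\}$, and let $V$ be the operator with Fourier kernel
$$
V(\xi,\eta)=\hat a(\zeta)\Big[\chi\,\frac{\Lambda(\xi)}{\Lambda(\eta)}\,\frac{\xi\cdot\eta}{|\xi||\eta|}-1\Big]. \tag{23}
$$
Using $U=\mathcal R^*N+P$, we obtain the exact equation
$$
D_tH=(\rho+V)N-\lambda\Omega\ell H+F, \tag{24}
$$
where $F=F_1+F_2$ and
$$
\hat F_1(\xi)=\int\chi\frac{\Lambda(\xi)}{\Lambda(\eta)}\big(\mathcal R(\xi)-\mathcal R(\eta)\big)\hat P(\eta)\,\hat a(\zeta)\,d\eta,
$$
$$
\hat F_2(\xi)=\int\big[(1-\chi)\Gamma(\xi)-\Gamma(\zeta)\big]\hat u(\eta)\,\hat a(\zeta)\,d\eta .
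$$
Here we used $\mathcal RP=0$, and the term with $-\Gamma(\zeta)$ is the transform of $u\cdot\nabla H$.

Where $\chi=1$, we have $|\zeta|/|\eta|\le\langle\zeta\rangle/\langle\eta\rangle$ and $\langle\xi\rangle\approx\langle\eta\rangle$. Hence $\|\langle D\rangle F_1\|\lesssim|a|_1\|P\|$.

The bracket in $F_2$ is $O(\Lambda(\zeta)|\eta|/|\zeta|)$. If $|\eta|\le|\zeta|/2$, this is (20) with $\eta$ and $\zeta$ exchanged. Otherwise it follows from $(1-\chi)\Lambda(\xi)\lesssim\Lambda(\zeta)$. Since $\mu(\xi)\lesssim\langle\eta\rangle^{\kappa-1}\mu(\zeta)$ by Lemma 6, we conclude that
$$
\|\mu F\|\lesssim\Omega\mathcal X+\delta_1\|P\|. \tag{25}
$$

### 4.3. The Lyapunov equation

In (6), the source $VN$ produces the term $(\rho^{-1}VN,H)$. The dissipation controls only $\sqrt mH$, so this term has to be cancelled.

Let $\mathcal A$ be the Banach space of operators $A$ whose Fourier kernels satisfy
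$$
\|A\|_{\mathcal A}:=\int\operatorname*{ess\,sup}_\eta\big(\langle\eta+\zeta\rangle+\langle\eta\rangle\big)|A(\eta+\zeta,\eta)|\,d\zeta<\infty .
$$
The operators $A$, $\langle D\rangle A$ and $A\langle D\rangle$ have $L^2$ norm at most $\|A\|_{\mathcal A}$. The triangle inequality for $\langle\cdot\rangle$ gives
$$
\|A^*\|_{\mathcal A}=\|A\|_{\mathcal A},\qquad \|A_1A_2\|_{\mathcal A}\le\|A_1\|_{\mathcal A}\|A_2\|_{\mathcal A},\qquad \|fA\|_{\mathcal A},\ \|Af\|_{\mathcal A}\le|f|_1\|A\|_{\mathcal A},
$$
where $f$ acts by multiplication.

The bracket in (23) and its $\sigma$-derivatives are $O\big(\langle\zeta\rangle/(\langle\xi\rangle+\langle\eta\rangle)\big)$. Indeed, they are $O(|\zeta|/|\eta|)$ where $\chi=1$, and $\langle\xi\rangle+\langle\eta\rangle\le5\langle\zeta\rangle$ where $\chi=0$. Therefore
$$
\|V\|_{\mathcal A}\lesssim\delta_1,\qquad \|V_t\|_{\mathcal A}\lesssim|a_t|_1+\lambda\Omega|a|_1\lesssim\Omega .
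$$

**Lemma 7.** *There is $Q=Q^*\in\mathcal A$ such that $S:=Q(\rho+V)+\rho^{-1}V$ satisfies*
$$
Sm+mS^*=0.
$$
*Moreover, $\|Q\|_{\mathcal A}+\|S\|_{\mathcal A}\lesssim\delta_1$ and $\|Q_t\|_{\mathcal A}+\|S_t\|_{\mathcal A}\lesssim\Omega$.*

*Proof.* Define a real-linear map $\Pi$ on $\mathcal A$ by
$$
(\Pi A)(\xi,\eta)=\frac{A(\xi,\eta)m(\eta)+m(\xi)A^*(\xi,\eta)}{m(\xi)+m(\eta)},
$$
with value $0$ where the denominator vanishes. Since $m\ge0$, the map $\Pi$ has norm at most $2$. Each $\Pi A$ is self-adjoint, and
$$
(\Pi A)m+m(\Pi A)=Am+mA^*.
$$

The map $Q\mapsto-\Pi\big(Q(a+V)+\rho^{-1}V\big)$ is a contraction of $\mathcal A$ with ratio $O(\delta_1)$. Let $Q$ be its fixed point, and put $A=Q(a+V)+\rho^{-1}V$. Then $S=A-\Pi A$, so $Sm+mS^*=0$. The bounds follow from the Neumann series for $Q$ and from differentiating the fixed point equation in time. ∎

### 4.4. The top-order estimate

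Apply (6) to (21) and (24), with $(b,n,r)=(H,N,\rho)$ and the symbol $p$ of (B). Put
$$
\mathcal D=\|N\|^2+\|\sqrt mH\|^2,\qquad \mathcal Y=\|\ell^{1/2}\mu H\|^2+\|\ell^{1/2}N\|^2 .
$$
The right side of (6) is estimated as follows.

- Since $|p-m|\le\frac12\sqrt m$ and $\rho\le\frac54$, we have $2|(\rho N,(p-m)H)|\le\frac58\int\rho N^2+\frac12(mH,H)$.
- Since $p\le\langle\xi\rangle\sqrt m$, the source $VN$ contributes $(\rho^{-1}VN,H)+O(\delta_1\mathcal D)$.
- The sources $F,G$ and the last term of (6) contribute $O(\Omega\mathcal X^2+\delta_1\|P\|\mathcal X)$.
- By Lemma 6, the transport term is at most $C\Omega\mathcal Y$. Under (B₀) it is at most $C\Omega\mathcal X^2$.
- The terms containing $\lambda$ equal
$$
-\lambda\Omega\big[(\ell H,2pH+N+H/\rho)+(\ell N,2\rho N+H)\big].
$$
With $\rho$ replaced by $1$, the bracket is at least $c\mathcal Y$, by Plancherel's formula. The replacement costs $O(\delta_1\mathcal Y)$, because $\ell(\xi)\le\langle\zeta\rangle\ell(\eta)$.

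Under (B), fix $\lambda$ so large that the last contribution absorbs the transport term. In both cases we get
$$
E'+c\mathcal D\le(\rho^{-1}VN,H)+C\big(\Omega\mathcal X^2+\delta_1\|P\|\mathcal X\big). \tag{26}
$$

Now introduce the correction
$$
\tilde E=\tfrac12(QH,H)+(SN,H)=O(\delta_1E).
$$
Write $H_t=(\rho+V)N+\mathcal F$ and $N_t=-N-mH+\mathcal G$, so that the transport terms are included in $\mathcal F$ and $\mathcal G$. By (21), (24), (25) and $u\cdot\nabla f=\operatorname{div}(uf)-f\operatorname{div}u$,
$$
\|\langle D\rangle^{-1}(\mathcal F,\mathcal G)\|\lesssim(1+\lambda)\Omega\mathcal X+\delta_1\|P\|.
$$
The operators $Q\langle D\rangle$ and $S\langle D\rangle$ have norm $O(\delta_1)$, and $\lambda\delta_1\le1$. Thus
$$
\begin{aligned}
\tilde E'={}&\big((Q(\rho+V)-S)N,H\big)-(SmH,H)+\big(SN,(\rho+V)N\big)\\
&+O\big(\Omega\mathcal X^2+\delta_1\|P\|\mathcal X\big).
\end{aligned}
$$
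By Lemma 7, the first term is $-(\rho^{-1}VN,H)$, the second vanishes, and the third is $O(\delta_1\mathcal D)$. Adding (26),
$$
(E+\tilde E)'+c\mathcal D\lesssim\Omega\mathcal X^2+\delta_1\|P\|\mathcal X .
$$
Integrating and using (19) and (22), we get $\mathcal X_*^2+\int_0^T(\mathcal D+\|P\|^2)\lesssim\delta^2+\delta_1\mathcal X_*^2$. For small $\delta_1$ this gives
$$
\sup_{[0,T]}\mathcal N_s^2+\int_0^T\|(K^{1/2}a,u)\|_{H^s}^2\,dt\lesssim\delta^2 . \tag{27}
$$

### 4.5. Decay and time integrability

Put $\tau=t+16$. The physical energy $E_1=\frac12\int\rho|u|^2+\frac12\|K^{1/2}a\|^2$ satisfies $E_1'=-\int\rho|u|^2$. By (27), $\int_0^TE_1\lesssim\delta^2$. Differentiating $\tau E_1$ therefore gives
$$
\sup_{[0,T]}\tau E_1+\int_0^T\tau\|u\|^2\,dt\lesssim\delta^2 . \tag{28}
$$

Let $q=\rho u$ and $M=-\nabla K\operatorname{div}\ge0$. From (1),
$$
D_tu=-w,\qquad D_tw=-w+Mq+u\cdot\nabla(w-u),\qquad q_t=-\rho w-\operatorname{div}(\rho u\otimes u).
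$$
Define
$$
E_2=\frac12\int\rho\big(|w|^2+|w-u|^2\big)+(Mq,q),\qquad D_2=\int\rho|w|^2+(Mq,q).
$$
Since $\frac d{dt}\int\rho\phi=\int\rho D_t\phi$, we have the identity
$$
E_2'+D_2=\int\rho\,(2w-u)\cdot\big(u\cdot\nabla(w-u)\big)-2\big(Mq,\operatorname{div}(\rho u\otimes u)\big).
$$
The first term on the right is $O(\Omega E_2)$. As $\hat K\le1$, the second is at most
$$
C\sqrt{D_2}\,\|\rho u\otimes u\|_{H^2}\lesssim\sqrt{D_2}\,|u|_2\|u\|.
$$
Hence $E_2'+\frac12D_2\le C\Omega E_2$.

Moreover, $E_2\le2D_2+\int\rho|u|^2$ and $4\tau\le\tau^2/4$. Therefore
$$
(\tau^2E_2)'+\tfrac14\tau^2D_2\le2\tau\int\rho|u|^2+C\Omega\tau^2E_2 .
$$
Gronwall's lemma and (28) yield
$$
\sup_{[0,T]}\tau^2\|u\|^2+\int_0^T\tau^2\|w\|^2\,dt\lesssim\delta^2 . \tag{29}
$$

By the choice of $\kappa$, there is $\vartheta<1/2$ with $\vartheta(s-1)>\kappa+d/2$. Thus $|w|_\kappa\lesssim\|w\|^{1-\vartheta}\|w\|_{H^{s-1}}^\vartheta$. Hölder's inequality, (27) and (29) give
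$$
\int_0^T|w|_\kappa\,dt\lesssim\|\tau^{\vartheta-1}\|_{L^2_t}\,\|\tau w\|_{L^2_tL^2}^{1-\vartheta}\,\|w\|_{L^2_tH^{s-1}}^\vartheta\lesssim\delta .
$$

Finally, $h=|D|^{-1}a$ solves $h_t+mh=\mathcal R(w+au)$. For almost every $\xi$, using only $m(\xi)\ge0$,
$$
\int_0^Tm|\hat h|\,dt\le|\hat h_0|+\int_0^T\big(|\hat w|+|\widehat{au}|\big)dt.
$$
Since $|\hat u|\le|\hat w|+m|\hat h|$, integration against $\langle\xi\rangle^\kappa$ gives
$$
\int_0^T|u|_\kappa\,dt\le|h_0|_\kappa+2\int_0^T|w|_\kappa\,dt+C\delta_1\int_0^T|u|_\kappa\,dt.
$$
Thus $\int_0^T\Omega\lesssim\delta$. Together with (27), this improves (19) when $\delta_0\ll\delta_1$. By continuity, (27)–(29) and $\int\Omega\lesssim\delta$ hold throughout the lifespan.

### 4.6. Existence and uniqueness

Replace $m,p$ by $\min(m,n),\min(p,n)$, with $n\ge1$. This preserves (B) or (B₀), with the same constant. Indeed, truncation is $1$-Lipschitz, also on the logarithmic scale, and $p\ge n-\frac12\sqrt n$ where $m>n$. Truncate the data in frequency as in §3.4. The resulting smooth solutions are global and satisfy the above estimates uniformly in $n$.

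They are bounded in $L^\infty H^{s-1}$, with time derivatives bounded in $L^\infty H^{s-2}$. A subsequence converges in $C_{\rm loc}(\mathbb R_+;H^{s-2}_{\rm loc})$, and weakly in $H^{s-1}$ at each time. The truncated operators converge to $K$ strongly on $L^2$, so the limit solves (1). Lower semicontinuity gives all the stated bounds.

For uniqueness, let $(a',u')$ be another solution on $[0,T]$ with the same data and with $\mathcal N_s$ bounded. Constants may now depend on that bound. Put $b=|D|^{-1}(a'-a)$ and $\beta=u'-u$. Then
$$
b_t+u'\cdot\nabla b=\mathcal R(\rho\beta)+f,\qquad D_t\beta+\beta+\beta\cdot\nabla u'+\mathcal R^*mb=0,
$$
where
$$
\hat f(\xi)=\int\big(\mathcal R(\xi)-\mathcal R(\zeta)\big)\widehat{u'}(\eta)\,|\zeta|\,\hat b(\zeta)\,d\eta.
$$
Since $|\mathcal R(\xi)-\mathcal R(\zeta)||\zeta|\le2|\eta|$, Lemma 6 gives $\|\mu f\|\lesssim\|\mu b\|$.

Let $\mathcal E=\int\rho|\beta|^2+((1+p)b,b)$. The coupling terms in its derivative sum to $2\big((1+p-m)b,\mathcal R(\rho\beta)\big)=O(\mathcal E)$. Use Lemma 6 and split the frequencies at $\langle\xi\rangle=\Theta$. For every $\Theta\ge3$,
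$$
\frac{d\mathcal E}{dt}\le C\mathcal E+C\|\ell^{1/2}\mu b\|^2\le C(\log\Theta)\,\mathcal E+C\Theta^{-1}.
$$
Thus $\mathcal E(t)\le Ct\,\Theta^{Ct-1}$. Letting $\Theta\to\infty$ gives $\mathcal E=0$ for $t<1/C$. Iteration covers $[0,T]$. ∎

## 5. Sharpness and consequences

**Proof of Proposition 2.** Choose a real Schwartz function $\phi$ with spectrum in an annulus and $\Delta\phi(0)=-3d$. Set
$$
u_0(x)=\frac1n\sum_{j=1}^n2^{-j}(\nabla\phi)(2^jx).
$$
Its $B^{d/2+1}_{2,r}$ norm is $O(n^{1/r-1})$, while $\operatorname{div}u_0(0)=-3d$. The physical energy decreases. So for large $n$, throughout the lifespan,
$$
\|\Delta Ka\|_\infty\le C\|K^{1/2}a\|\le C\|u_0\|\le1.
$$
The flow remains irrotational, so $\nabla u$ is symmetric, and $\theta=\operatorname{div}u$ satisfies
$$
D_t\theta\le-\theta-\frac{\theta^2}d+1\le-\frac{\theta^2}{2d}\qquad\text{whenever }\theta\le-3d.
$$
Along the trajectory starting at the origin, this forces $T^*\le2/3$. ∎

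**Proof of Corollary 4.** We have $|\hat K|\lesssim\langle\xi\rangle^{-3}$. If $\hat K\ge0$, rescale so that $\hat K\le1$. Example (b) and Theorem 3 then apply, with $\mu\approx1$.

Conversely, suppose that $\hat K$ takes a negative value. Then $m\le-c<0$ on a bounded symmetric open set $O$ at positive distance from the origin. Take the data $\hat a_0=\nu\mathbf 1_O$ and $u_0=0$, and let $\nu\to0$.

If the stated bound held, $\nu^{-1}(a,u)$ would have a weak-* limit point in $L^\infty(\mathbb R_+;L^2)$. The quadratic terms are $O(\nu^2)$ in $L^2$, so the limit would solve the linearized Cauchy problem
$$
\hat a_{tt}+\hat a_t+m\hat a=0,\qquad \hat a(0)=\mathbf 1_O,\qquad \hat a_t(0)=0.
$$
Its solution grows exponentially on $O$, a contradiction. ∎

**Proof of Corollary 5.** Fix $s\in(d+5,s_0)$. By example (a), Theorem 3 applies to $\hat K=1$ and to every $K_\varepsilon$, with constants independent of $\varepsilon$. The differences $\alpha=a-a^\varepsilon$ and $\beta=u-u^\varepsilon$ solve
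$$
\alpha_t+\operatorname{div}(\alpha u+\rho^\varepsilon\beta)=0,\qquad \beta_t+u^\varepsilon\cdot\nabla\beta+\beta\cdot\nabla u+\beta+\nabla\alpha=(K_\varepsilon-1)\nabla a^\varepsilon .
$$
Let $\mathcal E=\int(\alpha^2+\rho^\varepsilon|\beta|^2)$. Using the friction term and Young's inequality,
$$
\mathcal E'\lesssim\|\nabla u\|_\infty\mathcal E+\|(1-K_\varepsilon)\nabla a^\varepsilon\|^2 .
$$
There is $c>0$ such that $\hat K_\varepsilon\ge1/2$ for $|\varepsilon\xi|\le c$. Splitting the frequencies there gives
$$
\|(1-K_\varepsilon)\nabla a^\varepsilon\|\lesssim\varepsilon^2\|K_\varepsilon^{1/2}a^\varepsilon\|_{H^3}+\varepsilon^4\|a^\varepsilon\|_{H^5},\qquad \|a^\varepsilon\|\lesssim\|K_\varepsilon^{1/2}a^\varepsilon\|+\varepsilon^2\|a^\varepsilon\|_{H^2}.
$$
Since $s-1>5$, the first bound and Theorem 3 give $\mathcal E(t)\lesssim\delta^2(\varepsilon^4+t\varepsilon^8)$. This proves the claim for $t\le\varepsilon^{-4}$. For $t\ge\varepsilon^{-4}$, the second bound and the decay estimates show that both solutions are themselves $O(\delta\varepsilon^2)$ in $L^2$. ∎
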